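\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exes}[thm]{Examples}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}

\title[The Batyrev--Juny bound beyond Gorenstein polytopes]{The Batyrev--Juny bound for Fano varieties\\ and for arbitrary lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a $d$-dimensional klt Fano variety with $-K_X\equiv(d+1-s)H$, where $H$ is ample and base point free, and let a torus act on $X$ with general orbits of codimension $c$. We prove that $X$ is a cone unless $d+1\le\max\{3s+2c,\,2s(c+1)\}$. The bound is attained for all integers $s\ge1$ and $c\ge0$, and we classify the extremal varieties. The Gorenstein toric case is Nill's theorem on Gorenstein polytopes, conjectured by Batyrev and Juny. We also extend the free join theorem of Knupfer and Nill to every $c$, and Nill's theorem to all lattice polytopes, in both cases with the optimal bound.
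\end{abstract}

\maketitle

\section{Notation and basic notions}

We work over $\C$ and write $[l]:=\{1,\dots,l\}$. The letter $d$ denotes the dimension of the polytope or variety under discussion, and $n:=d+1$.

\subsection{Lattice polytopes}

The \emph{free join} of lattice polytopes $P'$ and $P''$ is the convex hull of $P'\times\{0\}\times\{0\}$ and $\{0\}\times P''\times\{1\}$. Up to unimodular equivalence, a \emph{lattice pyramid} is a point or a free join with a point. The \emph{lattice distance} from a facet is measured by its primitive integral normal. A lattice polytope $P$ is \emph{Gorenstein of index} $r\in\Z_{\ge1}$ if some lattice point of $rP$ has lattice distance one from all facets of $rP$. Its \emph{degree} is then $s=d+1-r$.

\subsection{Polarized Fano varieties}

By a \emph{polarized Fano variety} $(X,H)$ we mean a projective variety $X$ with klt singularities and an ample, base point free Cartier divisor $H$ such that $-K_X\equiv rH$ for some $r\in\Q_{>0}$. In this case $-K_X\sim_\Q rH$. We call $r$ the \emph{index} and $s:=d+1-r$ the \emph{coindex}. The \emph{section ring} is
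\[R:=\bigoplus_{j\ge0}H^0(X,jH).\]
A point is allowed, with $R=\C[x]$, $r=1$ and $s=0$.

By \cite[Sect.~3.1]{Kol13}, these rings are exactly the normal graded domains $R\ne\C$ with $R_0=\C$ that are finite over $\C[R_1]$ and have klt spectrum. In particular they are Cohen--Macaulay. The index is the log discrepancy of the valuation defined by the grading. Equivalently, $\omega_R^{[q]}\cong R(-qr)$ for sufficiently divisible $q$.

\subsection{Complexity}

Fix a maximal torus $T$ in the group of graded automorphisms of $R$. It contains the one-parameter group that defines the grading. The \emph{complexity} of $X$ is $c:=n-\dim T$. Torus actions on $X$ lift to $H$, so $c$ is the least codimension of a general orbit of a torus acting on $X$. Thus $c=0$ if and only if $X$ is toric. A Gorenstein polytope of degree $s$ defines a polarized Fano variety of complexity $0$ and coindex $s$.

\subsection{Joins and cones}\label{sec:joins}

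The \emph{join} of polarized Fano varieties with section rings $R'$ and $R''$ is the one with section ring $R'\otimes R''$. The numbers $n,r,s$ are additive under joins. We say that $R$ \emph{splits} if it is the tensor product of two $T$-stable subalgebras different from $\C$. A product is klt if and only if its factors are, so $(X,H)$ is then a join. In this situation $c$ is additive as well, because $T$ embeds into a product of maximal tori of the factors, and this product acts on $R$.

We call $(X,H)$ a \emph{cone} if $R=R'[x]$ for a graded subalgebra $R'$ and a variable $x$ of degree one. This holds if and only if $R$ has a derivation $\partial$ of degree $-1$ with $\partial R_1\ne0$. Indeed, given such a derivation, we may pass to weight components and find $T$-eigenvectors $\partial$ and $x\in R_1$ with $\partial x=1$. As $\partial$ is locally nilpotent, $R=(\ker\partial)[x]$. Hence $R'$ and $\C x$ can always be chosen $T$-stable. The criterion also shows that a join is a cone only if one of its factors is.

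For the variety of a Gorenstein polytope $P$, it follows that $(X,H)$ is a cone if and only if $P$ is a lattice pyramid, and that $R$ splits if and only if $P$ is a free join.

\section{The main results}

\subsection{The Batyrev--Juny bound in any complexity}

Batyrev and Juny \cite[Conj.~0.1]{BJ10} conjectured that a Gorenstein polytope of degree $s$ which is not a lattice pyramid satisfies $d+1\le3s$, with equality for a single polytope. The inequality is the main theorem of Nill \cite{Nil24}. Uniqueness was proved by Knupfer, see \cite[Cor.~1.3]{KN26}: the extremal polytope is the free join of $s$ unit squares.

We determine the optimal bound and the extremal cases without assuming that the variety is toric or Gorenstein. Quadrics show that the bound cannot depend on $s$ alone. It turns out that the complexity is the only other invariant needed.

\begin{defn}
Let $s\ge1$ and $c\ge0$ be integers. We define a hypersurface $Q_{s,c}\subset\PP^{(c+2)(s+1)-1}$ and, for $s\ge2$, a double cover $D_{s,c}\to\PP^{2s(c+1)-1}$ by
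\[Q_{s,c}:\ \sum_{i=0}^{c+1}x_{i,0}\cdots x_{i,s}=0,\qquad\qquad
D_{s,c}:\ y^2=\sum_{i=0}^{c}x_{i,1}\cdots x_{i,2s}.\]
Both are polarized by the pullback of $\OO(1)$.
\end{defn}

For example, $Q_{1,c}$ is the smooth quadric of dimension $2c+2$, and $Q_{1,0}$ is the toric variety of the unit square.

\begin{thm}\label{main}
Let $(X,H)$ be a polarized Fano variety of dimension $d$, coindex $s$ and complexity $c$. If $(X,H)$ is not a cone, then
\[d+1\le\max\{3s+2c,\ 2s(c+1)\}.\]
Equality holds exactly in the following cases, in all of which $s$ is an integer:
\begin{enumerate}
\item $c=0$, and $(X,H)$ is the join of $s$ copies of $Q_{1,0}$;
\item $s=1$, and $(X,H)$ is $Q_{1,c}$;
\item $s\ge2$, $c\ge1$, and $(X,H)$ is $D_{s,c}$;
\item $(s,c)=(2,1)$, and $(X,H)$ is $Q_{2,1}$ or the join of $Q_{1,0}$ and $Q_{1,1}$.
\end{enumerate}
\end{thm}

For Gorenstein $X$ and $c=0$ this is the full Batyrev--Juny conjecture. Section~3 contains the proof, which does not use that special case.

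We check here that the listed varieties attain the bound. In the equation of $Q_{s,c}$ set the $x_{i,j}$ with $i\ge2$ equal to zero, and in that of $D_{s,c}$ those with $i\ge1$. These variables form a regular sequence, and the quotient is a normal toric ring. By Elkik's theorem on deformations of rational singularities \cite{Elk78}, both affine hypersurfaces have rational singularities. Being Gorenstein, they are klt. Adjunction gives coindex $s$. Each equation has $c+2$ monomials, so the complexity is at most $c$, and Lemma~\ref{hyp} below shows that it equals $c$. Applying a derivation of degree $-1$ to the equation shows that it kills every $x_{i,j}$, so neither variety is a cone. The joins in the list are covered by Section~\ref{sec:joins}; their complexity cannot be smaller than stated, by the inequality of the theorem.

\begin{exes}
Neither base point freeness nor the assumption on the singularities can be omitted.
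\begin{enumerate}
\item For $c\ge2$ consider the hypersurface $z^2+y^3+\sum_{i=1}^cx_{i,1}\cdots x_{i,6}=0$ in $\PP(3,2,1^{6c})$. Here $H=\OO(1)$ is ample and Cartier, but has a base point. The arguments above show that this variety is klt, has coindex $2$ and complexity at most $c$, and is not a cone. However, $d+1=6c+1>4(c+1)$.
\item For $d\ge6$ let $Z\to\PP^1$ be the $d$-dimensional rational normal scroll of type $(d-4,d-4,1,\dots,1)$, with hyperplane class $H$ and fibre $F$. Then $K_Z=-dH+3(d-4)F$. Let $X$ be the double cover of $Z$ branched along six distinct members of the pencil $|H-(d-4)F|$. It is normal and Gorenstein, and $-K_X$ is the pullback of $(d-3)H$. A torus of dimension $d-1$ acts on $Z$ preserving each member of the pencil, and a finite cover of it acts on $X$. So $s=4$ and $c\le1$, while $d$ is arbitrary. As $X$ maps onto $\PP^1$, its Picard number exceeds one, and it is not a cone.
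\end{enumerate}
\end{exes}

\subsection{The refined bound}

Nill \cite{Nil24} conjectured that Gorenstein polytopes with $d>2s$ are reducible, and proved this for IDP polytopes. Knupfer and Nill \cite[Thm.~1.1]{KN26} showed that all of them are even free joins. This also extends to any complexity.

\begin{thm}\label{join}
Let $(X,H)$ be a polarized Fano variety of dimension $d$, coindex $s$ and complexity $c$. If
\[d>\max\{2s+c(s+1),\ 2s(c+1)-1\},\]
then $R$ splits, so $(X,H)$ is a join. If $R$ is generated in degree one, it suffices that $d>2s+c(s+1)$.
\end{thm}

Both statements are sharp for all integers $s\ge1$ and $c\ge0$. The two terms are the dimensions of $Q_{s,c}$ and $D_{s,c}$, and a hypersurface ring can be a join only if it is a cone.

\subsection{Arbitrary lattice polytopes}

In terms of the index, Nill's inequality reads $r\le\frac23(d+1)$. In this form it needs no Gorenstein hypothesis. The distinguished point may be any real point of $rP$, and its distances from the facets may differ.

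\begin{thm}\label{poly}
Let $P$ be a $d$-dimensional lattice polytope that is not a lattice pyramid. Let $r>0$ be a real number such that some point of $rP$ has lattice distance at most one from every facet of $rP$. Then
\[r\le\left\lfloor\tfrac23(d+1)\right\rfloor.\]
If $r=\frac23(d+1)$, then $P$ is a free join of unit squares.
\end{thm}

The bound is attained in every dimension $d\ge1$ by a free join of unit squares and at most two copies of $[0,2]$. The elementary proof is in Section~4, and is independent of Section~3.

\section{Proofs of Theorem~\ref{main} and Theorem~\ref{join}}

The outline comes from \cite{Nil24}: find a Cayley decomposition, write the anticanonical class of its base in terms of the Cayley factors, and show that too many factors force a splitting. Refining the decomposition repeatedly is an idea of \cite{KN26}. For polytopes, the two main tools are the Cayley theorem of Haase, Nill and Payne \cite{HNP09} and the nonnegativity of the mixed degree. We replace the first by a construction of lines inside torus orbit closures, and the second by a Koszul complex.

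We use two general results. The first is the optimal form of Miyaoka--Mori bend-and-break, due to Jovinelly, Lehmann and Riedl.

\begin{thm}[\cite{JLR25}]\label{bb}
Let $Z$ be a projective variety, $L$ a nef Cartier divisor, and $C$ an irreducible curve in the smooth locus of $Z$ with $K_Z\cdot C<0$. Then every point of $C$ lies on a rational curve $\Gamma$ with
\[L\cdot\Gamma\le(\dim Z+1)\,\frac{L\cdot C}{-K_Z\cdot C}.\]
\end{thm}

The second is the standard form of Kawamata--Viehweg vanishing for nef divisors. It follows from the big case \cite[Thm.~2.70]{KM98} by Serre duality and restriction to general, sufficiently ample divisors.

\begin{thm}\label{kv}
Let $Z$ be a projective klt variety and $D$ a Cartier divisor.
\begin{enumerate}
\item If $-D$ is nef of numerical dimension $\nu$, then $H^j(Z,D)=0$ for $j<\nu$.
\item If $D-K_Z$ is nef of numerical dimension $\nu$, then $H^j(Z,D)=0$ for $j>\dim Z-\nu$.
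\end{enumerate}
\end{thm}

Both of our theorems are trivial for a point. From now on, $(X,H)$ is a polarized Fano variety with $d\ge1$.

\subsection{Relations and invariants}

Let $M$ be the character lattice of $T$. Choose minimal generators $x_1,\dots,x_N$ of $R$ that are $T$-eigenvectors. Their weights generate $M$. Let $\delta$ be the largest degree of a minimal relation among them, with $\delta=0$ if there is none. Part (1) of the next lemma is the well-known Kobayashi--Ochiai bound.

\begin{lem}\label{rel}
\leavevmode
\begin{enumerate}
\item Either $s\ge1$ and $\delta>0$, or $s=0$ and $(X,H)=(\PP^d,\OO(1))$.
\item We have $\delta\le2\lfloor s\rfloor$. If $R$ is generated in degree one, then $\delta\le s+1$.
\item If $s\ge1$ is an integer and $\delta>2s-2$, then one of the following holds, with $\deg x_i=1$:
\begin{enumerate}
\item[(a)] $R=\C[x_1,\dots,x_{n+1}]/(f)$ with $\deg f=s+1$;
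\item[(b)] $R=\C[x_1,\dots,x_n,y]/(y^2-f(x))$ with $\deg y=s\ge2$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be the quotient of $R$ by $n$ general elements of $R_1$, which form a regular sequence. Since $\omega_R=\bigoplus_jH^0(X,K_X+jH)$, the top degree of $A$ is $\tau=n-j_0$, where $j_0$ is the least $j$ with $H^0(X,K_X+jH)\ne0$. Clearly $j_0\ge r$, so $\tau\le s$. If $\tau=s$, then $K_X+rH\sim0$, so $R$ and $A$ are Gorenstein. If $\tau=0$, then $R$ is a standard graded polynomial ring, and all claims hold. Assume $\tau\ge1$.

Write $A=S/\mathfrak a$ minimally, where $S$ is a weighted polynomial ring, and let $g\le\tau$ be the largest degree of a variable. The largest degree of a minimal generator of $\mathfrak a\ne0$ is $\delta$. All monomials of degree greater than $\tau$ lie in $\mathfrak a$. Hence there is no minimal generator of degree $e$ if every monomial of degree $e$ has a proper divisor of degree greater than $\tau$. This gives $0<\delta\le\tau+g$, which proves (1) and (2).

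In (3) we must have $\tau=s$, so $A$ is Gorenstein with socle $A_s$. Let $\mathfrak m$ be its maximal ideal. If $g=s$, the socle is not contained in $\mathfrak m^2$. Then $\mathfrak m^2=0$ and $A=\C[y]/(y^2)$. Completing the square gives (b), or (a) if $s=1$.

If $g<s$ and $s\ge3$, a monomial of degree $e\ge2s-1$ has at least three factors. It thus has a proper divisor of degree at least $2e/3>s$, contradicting $\delta>2s-2$.

There remains $s=2$, $g=1$, $\delta=3$. If $S$ has $p$ variables, the self-duality of the minimal free resolution of $A$ gives $0\ne\Tor^S_1(A,\C)_3\cong\Tor^S_{p-1}(A,\C)_{p-1}^*$. Since $\mathfrak a$ contains no linear form, $p=1$. This is (a).
\end{proof}

The two exceptional cases can be treated directly.

\begin{lem}\label{hyp}
Suppose that $R$ does not split. In case {\rm(a)} we have $n+1\le(c+2)(s+1)$, with equality only for $Q_{s,c}$. In case {\rm(b)} we have $n\le2s(c+1)$, with equality only for $D_{s,c}$.
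\end{lem}

\begin{proof}
The polynomial $f$ is a $T$-eigenvector. In case (b) this holds because $\C y$ is the space of elements of $R_s$ of trace zero over $\C[R_1]$, and is therefore $T$-stable. The weights of the variables $x_i$ span a space of dimension $n-c$, and all monomials of $f$ have the same weight. So their exponent vectors span a space of dimension at most $c+2$ in case (a), and at most $c+1$ in case (b).

Choose monomials of $f$ whose exponents are a basis of this space. As $R$ does not split, every $x_i$ occurs in $f$, and hence in a chosen monomial. This gives both inequalities. If equality holds, the chosen monomials are squarefree and have disjoint supports. Any monomial of $f$ is then a product of nonnegative integer powers of them, so it is one of them for degree reasons. Rescaling the variables finishes the proof.
\end{proof}

The next lemma is where the maximality of $T$ is essential.

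\begin{lem}\label{inv}
There are algebraically independent $T$-invariant rational functions $f_1,\dots,f_c$ on $\Spec R$ such that each $f_j$ is a quotient of two monomials in $x_1,\dots,x_N$ of the same weight $b_j\in M$ and of degree at most $\delta$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the kernel of the weight map $\Z^N\to M$. An invariant rational function is a quotient of two eigenvectors of the same weight. So the field of invariants, which has transcendence degree $c$, is generated by the $x^\lambda$ with $\lambda\in\Lambda$.

Generate the ideal of relations by eigenvectors of degree at most $\delta$. Let $E\subset\Lambda$ be the set of differences of two exponents that occur in the same generator. The identity component of $\{t\in(\C^*)^N: t^\lambda=1\text{ for all }\lambda\in E\}$ preserves the ideal, acts faithfully on $R$, and contains $T$. By maximality it equals $T$. Hence $E$ generates a subgroup of finite index in $\Lambda$, and the $x^\lambda$ with $\lambda\in E$ contain a transcendence basis.
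\end{proof}

\subsection{Cayley decompositions}

Let $\sigma\subset M_\R$ be the cone spanned by the weights of $R$. It is full-dimensional, and it is spanned by the weights of $R_1$ because $R$ is finite over $\C[R_1]$. The degree is an element $u$ of the monoid $\sigma^\vee\cap M^*$. Fix a decomposition
\[u=u_1+\dots+u_l\]
into nonzero \emph{indecomposable} elements of this monoid; $l=1$ is allowed. On each weight of $R_1$, one $u_i$ takes the value $1$ and the others vanish. So $R$ is $\Z_{\ge0}^l$-graded, and $R_1=V_1\oplus\dots\oplus V_l$, where $V_i\ne0$ has the $i$-th unit vector as its degree.

The following is the analogue of \cite[Prop.~3.1]{Nil24}. For a vector $a$ we write $L_a:=\sum a_iL_i$ and $|a|:=\sum a_i$.

\begin{prop}\label{cayley}
There are a projective klt variety $Y$ of dimension $m:=n-l$, Cartier divisors $L_1,\dots,L_l$ on $Y$, and a vector $k\in\Q_{>0}^l$ such that
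\[R=\bigoplus_{a\in\Z_{\ge0}^l}H^0(Y,L_a),\qquad -K_Y\equiv L_k,\qquad |k|=r.\]
The $L_i$ are base point free and define a finite morphism $Y\to\prod_j\PP(V_j^*)$. If $Y\to\prod_{j\ne i}\PP(V_j^*)$ is generically finite onto its image, then $k_i=1$.
\end{prop}

\begin{proof}
The morphism $\Spec R\to\prod V_j^*$ is finite. Let $U$ be the preimage of $\prod(V_j^*\setminus\{0\})$. The multigrading makes $U$ a Zariski locally trivial $(\C^*)^l$-bundle over a variety $Y$ which is finite over $\prod\PP(V_j^*)$. Since $U$ is klt, so is $Y$. Let $L_j$ be the pullback of the hyperplane class of $\PP(V_j^*)$.

Let $p\colon W\to Y$ be the total space of $\bigoplus\OO_Y(-L_j)$, and let $E_j\subset W$ be the divisor on which the $j$-th coordinate vanishes. Then $W$ is closed in $Y\times\prod V_j^*$, and $W\setminus\bigcup E_j=U$. Hence the natural morphism $W\to\Spec R$ is proper and birational. As $R$ is normal, $R=H^0(W,\OO_W)$, which is the first formula.

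Let $k_j>0$ be the log discrepancy of $E_j$ over $\Spec R$. Then $K_W+\sum(1-k_j)E_j\sim_\Q0$. We have $K_W+\sum E_j\sim p^*K_Y$ and $E_j\sim-p^*L_j$, so $K_Y+L_k\sim_\Q0$. The valuation defined by the degree is the order of vanishing along the zero section $\bigcap E_j$. Its log discrepancy is $|k|$, so $|k|=r$. Under the last hypothesis the image of $E_i$ has dimension $m+l-1=n-1$. Thus $E_i$ is not exceptional, and $k_i=1$.
\end{proof}

For $I\subseteq[l]$, let $Y\to Y_I$ be the morphism with connected fibres in the Stein factorization of $Y\to\prod_{i\in I}\PP(V_i^*)$. Put $\kappa(I):=\dim Y_I$. This is the dimension of a sum of subspaces, one for each $i\in I$, of the cotangent space at a general point of $Y$. Hence $\kappa$ is submodular:
\[\kappa(I\cup J)+\kappa(I\cap J)\le\kappa(I)+\kappa(J).\]
For $a\in\Q_{\ge0}^l$, the divisor $L_a$ is nef of numerical dimension $\kappa(a):=\kappa(\supp a)$.

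Let $F_i$ be a general fibre of $Y\to Y_{[l]\setminus\{i\}}$, and let $m_i:=\dim F_i$. By submodularity, adding $i$ to a set that does not contain it raises $\kappa$ by at least $m_i$. Therefore
\begin{equation}\label{sub}
\kappa(I)\le m-\sum_{i\notin I}m_i.
\end{equation}
If $m_i>0$, then $(F_i,L_i|_{F_i})$ is a polarized Fano variety of index $k_i$. By Lemma~\ref{rel}(1), or by Proposition~\ref{cayley} if $m_i=0$,
\begin{equation}\label{gap}
k_i=m_i+1\quad\text{or}\quad k_i\le m_i.
\end{equation}

\subsection{Lines in orbit closures}

A \emph{line} on a polarized Fano variety $(F,L)$ is an irreducible curve of $L$-degree one. It maps isomorphically onto a line under any finite morphism given by sections of $L$.

\begin{lem}\label{lines}
Let $(F,L)$ be a polarized Fano variety of dimension $e$ and index $\rho$. For $j\in[c]$ let $\varphi_j$ be a quotient of two nonzero sections of $t_jL$, and put $\beta:=\sum t_j$. If $\beta<e$ and $2\rho>e+1+\beta$, then a general point of $F$ lies on a line on which all $\varphi_j$ are constant.
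\end{lem}

\begin{proof}
Choose a finite morphism $\pi\colon F\to\PP^e$ with $\pi^*\OO(1)=\OO(L)$. Consider a general triple $(y,\lambda,\Pi)$, where $y\in F$, $\lambda$ is a line through $\pi(y)$, and $\Pi\supseteq\lambda$ is a linear subspace of codimension $\beta$. The flag $(\lambda,\Pi)$ is then general too. By Bertini's theorem, $Z:=\pi^{-1}(\Pi)$ is a normal variety of dimension $e-\beta\ge1$, and $C:=\pi^{-1}(\lambda)$ is an irreducible curve in the smooth loci of $F$ and $Z$. Adjunction gives $-K_Z\cdot C=(\rho-\beta)\,L\cdot C$. By assumption $2(\rho-\beta)>e-\beta+1>0$. So Theorem~\ref{bb} yields a curve in $Z$ through $y$ of degree less than two, that is, a line.

Fix a general $y$. The lines of $\PP^e$ through $\pi(y)$ form a $\PP^{e-1}$. Let $\mathcal C\subseteq\PP^{e-1}$ consist of the images of the lines of $F$ through $y$. This set is closed, since the effective $1$-cycles of degree one through $y$ form a projective family. We have shown that it meets a general linear subspace of codimension $\beta$. Hence $\dim\mathcal C\ge\beta$.

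The morphism $\pi$ is \'etale at $y$, and the denominators of the $\varphi_j$ do not vanish there. In affine coordinates centred at $\pi(y)$, expand $\varphi_j-\varphi_j(y)=\sum_{q\ge1}\varphi_{j,q}$ into homogeneous forms. The $\beta$ forms $\varphi_{j,q}$ with $q\le t_j$ have a common zero on $\mathcal C$. On the corresponding line, $\varphi_j-\varphi_j(y)$ has at most $t_j$ poles, counted with multiplicity, and vanishes to order greater than $t_j$ at $y$. So it is zero.
\end{proof}

Put $\beta_i:=u_i(b_1+\dots+b_c)$, with $b_j$ as in Lemma~\ref{inv}. These are nonnegative integers, and $\sum\beta_i\le c\delta$. The next proof turns a line into a decomposition of $u_i$. For toric varieties, this link between lines and Cayley structures is due to Ito \cite{Ito15}.

\begin{prop}\label{alt}
For each $i\in[l]$, we have $2k_i\le m_i+1+\beta_i$ or $k_i=m_i+1=\beta_i+1$.
\end{prop}

\begin{proof}
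Suppose $2k_i>m_i+1+\beta_i$. If $\beta_i\ge m_i$, then $k_i>m_i$. So \eqref{gap} gives $k_i=m_i+1$, and then $\beta_i=m_i$. We assume $\beta_i<m_i$ and derive a contradiction.

Let $U\to Y$ be the torus bundle from the proof of Proposition~\ref{cayley}. Let $U^\circ\subseteq U$ be the dense $T$-stable open set of smooth points at which $x_1\cdots x_N\ne0$ and $df_1,\dots,df_c$ are independent. The torus $T$ acts freely on $U^\circ$. The fibres of $(f_1,\dots,f_c)$ on $U^\circ$ are smooth of dimension $n-c=\dim T$. Hence each is a finite disjoint union of $T$-orbits.

The $f_j$ descend to $Y$, and $f_j|_{F_i}$ is a quotient of two sections of $u_i(b_j)L_i|_{F_i}$. By Lemma~\ref{lines} there is a line $\Gamma\subseteq F_i$, through a point $y$ in the image of $U^\circ$, on which all $f_j$ are constant. On $\Gamma\cong\PP^1$ we have $L_i\sim y$ and $L_j\sim0$ for $j\ne i$. The resulting trivializations over $\Gamma\setminus\{y\}=\mathbb A^1$ define a lift $\gamma\colon\mathbb A^1\to U$. If $x_\nu$ has weight $a_\nu$, then $x_\nu\circ\gamma$ is a polynomial of degree exactly $u_i(a_\nu)$, because $x_\nu$ does not vanish at $y$.

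A dense open subset of $\mathbb A^1$ maps into a single free orbit. Thus $\gamma(t)=\theta(t)\cdot z$ for some $z\in U^\circ$ and some rational map $\theta\colon\mathbb A^1\dashrightarrow T$. For $p\in\mathbb A^1$ define $v_p\in M^*$ by $v_p(a):=\operatorname{ord}_p(\chi^a\circ\theta)$. Then $v_p(a_\nu)=\operatorname{ord}_p(x_\nu\circ\gamma)$ for all $\nu$. It follows that
\[v_p\in\sigma^\vee\cap M^*\qquad\text{and}\qquad\sum_pv_p=u_i.\]
Since $u_i$ is indecomposable, $u_i=v_p$ for some $p$. But then all of $V_i$ vanishes at $\gamma(p)$, contradicting $\gamma(p)\in U$.
\end{proof}

\subsection{Splitting}

The following lemma plays the role of \cite[Lemma~3.4]{Nil24} and of the splitting results in \cite{KN26}. Vectors are compared componentwise.

\begin{lem}\label{split}
Suppose that $R$ does not split. If $a\in\Z^l$ satisfies $0\le a\le k$ and $|a|>\kappa(a)$, then $a=k$ and $r=m+1$.
\end{lem}

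\begin{proof}
No $L_i$ is trivial, since otherwise $R$ would split off the polynomial ring $\C[V_i]$. So $\kappa(I)\ge1$ for $I\ne\emptyset$. It suffices to treat a minimal $a$. Then
\begin{equation}\label{min}
|a'|\le\kappa(a')\qquad\text{for all integral }a'\ne a\text{ with }0\le a'\le a.
\end{equation}
In particular $|a|=e+1$, where $e:=\kappa(a)\ge1$. Let $I:=\supp a$ and $J:=\supp(k-a)$, so that $I\cup J=[l]$.

Take $a_i$ general elements of $V_i$ for each $i$. These $e+1$ sections come from base point free systems on the $e$-dimensional variety $Y_I$, so they have no common zero. Their Koszul complex
\[0\to\mathcal K_{e+1}\to\dots\to\mathcal K_1\to\OO_Y\to0\]
is exact. Here $\mathcal K_p$ is a direct sum of sheaves $\OO_Y(-L_{a'})$ with $0\le a'\le a$ and $|a'|=p$. As $H^0(\OO_Y)\ne0$, some $H^{p-1}(\mathcal K_p)$ is nonzero. By \eqref{min} and Theorem~\ref{kv}(1), this can only happen for $p=e+1$. Hence $H^e(Y,-L_a)\ne0$.

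Since $-L_a-K_Y\equiv L_{k-a}$, Theorem~\ref{kv}(2) gives $e\le m-\kappa(J)$. Therefore
\[m+\kappa(I\cap J)\le\kappa(I)+\kappa(J)\le m.\]
So $I\cap J=\emptyset$ and $\kappa(I)+\kappa(J)=m$. If $J=\emptyset$, then $a=k$ and $r=|a|=m+1$, as claimed.

Assume $J\ne\emptyset$. The morphism $\psi\colon Y\to Y_I\times Y_J$ is finite and surjective. A general fibre $G$ of $Y\to Y_J$ is klt of dimension $e$, satisfies $-K_G\equiv L_a|_G$, and is finite of degree $\deg\psi$ over $Y_I$. In particular $L_{a'}|_G$ has numerical dimension $\kappa(a')$ for $0\le a'\le a$.

Let such an $a'$ be integral and different from $0$ and $a$. By Theorem~\ref{kv}, $H^j(G,-L_{a'})$ vanishes for $j<\kappa(a')$ and for $j>e-\kappa(a-a')$. These ranges cover all $j$, since $\kappa(a')+\kappa(a-a')\ge e+1$ by \eqref{min}. So $\chi(G,-L_{a'})=0$. Also $\chi(\OO_G)=1$, because $-K_G$ is ample.

List each $L_i$ exactly $a_i$ times, and omit one entry to obtain $B_1,\dots,B_e$. The usual formula for intersection numbers \cite[Ch.~I]{Kle66} gives
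\[(B_1\cdots B_e\cdot G)=\sum_{S\subseteq[e]}(-1)^{|S|}\,\chi\Bigl(G,-\sum_{j\in S}B_j\Bigr)=1.\]
All $B_j$ are pulled back from $Y_I$, so $\deg\psi$ divides this number. Thus $\psi$ is finite and birational onto a normal variety, hence an isomorphism. By the K\"unneth formula, $R$ is the tensor product of its two subalgebras with multidegrees supported on $I$ and on $J$. These are $T$-stable, so $R$ splits, a contradiction.
\end{proof}

We can now bound the dimension in terms of the degrees of the relations.

\begin{prop}\label{key}
If $R$ does not split, then $n\le2s+c\delta+1$. If moreover $s\notin\Z$, then $n\le2s+c\delta$.
\end{prop}

\begin{proof}
Let $I$ be the set of $i$ with $k_i=m_i+1=\beta_i+1$. Define $a\in\Z^l$ by $a_i=k_i$ for $i\in I$ and $a_i=0$ otherwise. For $i\in I$ we have $2k_i-1=\beta_i+k_i$. For $i\notin I$, Proposition~\ref{alt} gives $2k_i-1\le\beta_i+m_i$. Using $n=m+l$ and \eqref{sub}, we obtain
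\[n-2s=2r-n=\sum_{i=1}^l(2k_i-1)-m\le c\delta+|a|+\sum_{i\notin I}m_i-m\le c\delta+|a|-\kappa(a).\]
By Lemma~\ref{split}, either $|a|-\kappa(a)\le0$, or $|a|-\kappa(a)=1$ and $r$ is an integer.
\end{proof}

\subsection{Conclusion}

\begin{prop}\label{indec}
Suppose that $R$ does not split. Then $s\ge1$, and the following hold.
\begin{enumerate}
\item If $c=0$ or $R$ is generated in degree one, then $d\le2s+c(s+1)$.
\item If $c=0$ or $s=1$, then $n\le3s+2c$, with equality only for $Q_{1,c}$.
\item If $c\ge1$ and $s>1$, then $n\le2s(c+1)$, with equality only for $D_{s,c}$ and $Q_{2,1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{rel}(1) gives $s\ge1$. Statement (1) follows from Proposition~\ref{key} and Lemma~\ref{rel}(2).

If $s=1$, then $X$ is a quadric by Lemma~\ref{rel}, and (2) follows from Lemma~\ref{hyp}. If $c=0$ and $s>1$, then $n\le2s+1<3s$.

Now let $c\ge1$ and $s>1$. If $s\notin\Z$, then $n\le2s+2c\lfloor s\rfloor<2s(c+1)$. If $\delta\le2s-2$, then $n\le2s(c+1)+1-2c<2s(c+1)$. Otherwise we are in case (a) or (b) of Lemma~\ref{rel}, and Lemma~\ref{hyp} applies. It settles (b). In case (a) it gives
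\[n\le(c+2)(s+1)-1=2s(c+1)-\bigl(c(s-1)-1\bigr)\le2s(c+1),\]
and equality throughout holds only for $Q_{2,1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{join}]
Assume that $R$ does not split, and apply Proposition~\ref{indec}. If $c=0$, or $s=1$, or $R$ is generated in degree one, then $d\le2s+c(s+1)$. In all other cases $d\le2s(c+1)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By splitting repeatedly, write $(X,H)$ as a join of one or more factors whose section rings do not split. Their invariants $n_\alpha,s_\alpha,c_\alpha$ add up to $n,s,c$. Since $(X,H)$ is not a cone, no factor is a point. So Proposition~\ref{indec} applies to each of them.

Suppose first that all factors fall under part (2). Summing gives $n\le3s+2c$. If equality holds in the theorem, then each factor is $Q_{1,c_\alpha}$, and $3s+2c\ge2s(c+1)$. The latter means $(2c-1)(s-1)\le1$. As $s$ is a positive integer, we get $c=0$, or $s=1$, or $(s,c)=(2,1)$. These are cases (1), (2) and the join in (4).

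Suppose now that some factor falls under part (3), so that it has positive complexity. Then every factor under part (2) has $c_\alpha\le c-1$, and hence
\[n_\alpha\le3s_\alpha+2c_\alpha<2s_\alpha(c_\alpha+2)\le2s_\alpha(c+1).\]
Every factor under part (3) has $n_\alpha\le2s_\alpha(c_\alpha+1)\le2s_\alpha(c+1)$. Summing gives $n\le2s(c+1)$. In case of equality, every factor falls under part (3) and has $c_\alpha=c\ge1$. So there is only one factor, and it is $D_{s,c}$ or $Q_{2,1}$.

We saw in Section~2 that all listed varieties attain the bound.
\end{proof}

\section{Proof of Theorem~\ref{poly}}

Place $P$ at height one in $\R^n$. Let $\sigma$ be the cone over it, and let $u$ be the height function. We call the primitive ray generators of $\sigma^\vee$ the \emph{facet normals}. By assumption there is $w\in\sigma$ with $u(w)=r$ and $g(w)\le1$ for all facet normals $g$.

We begin in the manner of the Cayley theorems in \cite{HNP09,DHNP13}. Subtract facet normals from $u$ for as long as the result stays in $\sigma^\vee$. This gives
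\[u=u_0+u_1+\dots+u_l\qquad(l\ge0),\]
where $u_1,\dots,u_l$ are facet normals, $u_0\in\sigma^\vee$, and $u_0-g\notin\sigma^\vee$ for every facet normal $g$. At each vertex of $P$, one of $u_0,\dots,u_l$ equals $1$ and the others vanish.

For $i\in[l]$, let $P_i$ be the nonempty face of $P$ on which $u_i=1$, and put $k_i:=u_i(w)\in[0,1]$. No $P_i$ is a point, since $P$ is not a lattice pyramid. For $I\subseteq[l]$, let $W_I$ be the sum of the direction spaces of the $P_i$ with $i\in I$, and let $k(I):=\sum_{i\in I}k_i$. The next lemma extends the first inequality of \cite[Lemma~3.4]{Nil24} to real coefficients.

\begin{lem}\label{real}
We have $k(I)\le2\dim W_I$ for every $I\subseteq[l]$.
\end{lem}

\begin{proof}
Let $I$ be an inclusion-minimal counterexample. Then $I\ne\emptyset$, so $W_I\ne0$. The function $u$ vanishes on $W_I$ and is a combination of all facet normals with positive coefficients. Not all facet normals vanish on $W_I$. So there is a positive linear relation among their nonzero restrictions. Choose one with minimal support:
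\[h:=\nu_0g_0+\dots+\nu_tg_t,\qquad h|_{W_I}=0,\qquad\nu_1\ge\dots\ge\nu_t\ge\nu_0>0.\]
Then $t\ge1$, and $g_1,\dots,g_t$ are linearly independent on $W_I$.

For $j\in[t]$, let $I_j$ be the set of $i\in I$ such that one of $g_1,\dots,g_j$ is nonconstant on $P_i$. Then $\dim W_{I\setminus I_j}\le\dim W_I-j$. The minimality of $I$ gives $k(I\setminus I_j)\le2\dim W_I-2j$, so $k(I_j)>2j$.

For $i\in I$, the function $h$ has a constant value $h_i\ge0$ on $P_i$. If $g_j$ is nonconstant on $P_i$, it is at least $1$ at some vertex of $P_i$, and so $h_i\ge\nu_j$. Hence $h_i\ge\nu_j$ for all $i\in I_j$. Write $w$ as a nonnegative combination of the vertices of $P$. The coefficients of the vertices of $P_i$ add up to $k_i$. With $\nu_{t+1}:=0$ we obtain
\[\sum_{j=0}^t\nu_j\ge h(w)\ge\sum_{i\in I}k_ih_i\ge\sum_{j=1}^t(\nu_j-\nu_{j+1})\,k(I_j)>2\sum_{j=1}^t\nu_j\ge\sum_{j=0}^t\nu_j,\]
which is absurd.
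\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
Put $W:=W_{[l]}$ and $e:=\dim W$. The face $\sigma\cap u_0^\perp$ is spanned by $P_1,\dots,P_l$ and has dimension $l+e$. So $u_0$ lies in the relative interior of a face of $\sigma^\vee$ of dimension $q:=n-l-e$. We have $q\ne1$, since otherwise $u_0$ would be a positive integer multiple of a facet normal.

By Carath\'eodory's theorem, $u_0=\sum_{j=1}^q\mu_jg_j$ with facet normals $g_j$ and $\mu_j\ge0$. Suppose that $\mu_j>\frac12$. Then $g_j$ vanishes at the vertices where $u_0=0$, and is at most $1$ at those where $u_0=1$. So $u_0-g_j\in\sigma^\vee$, which was excluded. Thus all $\mu_j\le\frac12$, and $u_0(w)\le q/2$. Using Lemma~\ref{real} and $q\ne1$, we get
\[r=k([l])+u_0(w)\le\min\{l,2e\}+\frac q2\le\Bigl\lfloor\frac{2(l+e)}3\Bigr\rfloor+\Bigl\lfloor\frac{2q}3\Bigr\rfloor\le\Bigl\lfloor\frac{2n}3\Bigr\rfloor.\]

Now let $r=2n/3$. Then $q=0$, $r=l=2e$, and all $k_i=1$. Let $A_i\subset W\oplus W$ consist of the vectors $(v,0)$ and $(0,v)$, where $v$ is an edge vector of $P_i$. By Lemma~\ref{real}, $\bigcup_{i\in I}A_i$ has rank $2\dim W_I\ge|I|$ for all $I$. By Rado's theorem \cite{Rad42}, this is the condition for the $A_i$ to have linearly independent representatives. So we can choose one edge of each $P_i$ such that the directions of these edges form two bases of $W$.

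Hence $P_1+\dots+P_l$ contains the sum of two $e$-dimensional lattice parallelepipeds $\Pi_1$ and $\Pi_2$. For $x$ in the relative interior of $\Pi_1$, the set $x+\Pi_2$ contains a lattice point $z$, because lattice translates of $\Pi_2$ tile its affine hull. This point is in the relative interior of
\[P_1+\dots+P_l=\sigma\cap\{u_1=\dots=u_l=1\}.\]
This slice meets the interior of $\sigma$, so $z$ is an interior point of $\sigma$. Therefore $g(z)\ge1\ge g(w)$ for all facet normals $g$. Thus $z-w$ is an element of $\sigma$ of height zero. We conclude that $z=w$ and $g(z)=1$ for all $g$.

So $P$ is Gorenstein of index $r$, and its degree $s$ satisfies $d+1=3s$. By \cite[Cor.~1.3]{KN26}, quoted in Section~2, it is a free join of unit squares.
\end{proof}

\end{document}
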